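\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Smooth solutions of the spinorial Yamabe problem\\ for generic metrics}
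\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed connected spin manifold of dimension $m\ge3$. We consider the critical Dirac equation
\[
  D_g\psi=\la\psi+|\psi|^{\frac2{m-1}}\psi .
\]
For $\la=0$ this is the spinorial Yamabe equation. A solution then defines a conformal metric with an eigenspinor of constant length, but only away from its zeros. We prove that for each $\la\in\R$ and a $C^\infty$-residual set of metrics, every nontrivial solution is smooth, nowhere zero, and nondegenerate within its symmetry class. We deduce that the B\"ar-Hijazi-Lott invariant is attained by a smooth Riemannian metric for a $C^1$-open and dense set of conformal classes; in dimension three this holds for at least one of the operators $\pm D$. This answers a question of Ammann in all dimensions $m\ge3$. The set is $C^\infty$-dense if $m=3$, or if $m=4$ and $\widehat A(M)=0$. We also show that the optimal metric is generically unique, and that there are conformal classes in which least energy solutions exist but all of them have zeros.

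\medskip
\noindent{\bf MSC 2020:} Primary: 53C27; Secondary: 35R01, 58J05

\noindent{\bf Keywords.} spinorial Yamabe problem; critical Dirac equation; zero set; generic metric; transversality
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $m\ge3$ with a fixed orientation and spin structure, and let $\cR$ be the space of smooth Riemannian metrics on $M$. Each $g\in\cR$ determines a complex spinor bundle with fibre $\bS_m$ and a Dirac operator $D=D_g$. We put
\[
  \al=\frac2{m-1},\qquad q=\frac{2m}{m-1},\qquad p=\frac{2m}{m+1}.
\]
Our subject is the spinorial Brezis-Nirenberg equation
\begin{equation}\label{BND}
  D\psi=\la\psi+|\psi|^\al\psi \tag{BND}
\end{equation}
and above all its conformally invariant case, the spinorial Yamabe equation
\begin{equation}\label{SY}
  D\psi=|\psi|^\al\psi. \tag{SY}
\end{equation}
Solutions are understood to be of class $C^1$. They are smooth wherever they do not vanish.

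Isobe \cite{Is} solved \eqref{BND} for $m\ge4$ and positive $\la$ outside the spectrum. Bartsch and Xu \cite{BX} developed a direct variational approach for all $\la>0$ and found multiple solutions. The geometric motivation comes from \eqref{SY}. If $\psi$ solves \eqref{SY} and has no zeros, then $|\psi|^{2\al}g$ is a smooth conformal metric with an eigenspinor of constant length. The \emph{spinorial Yamabe problem} asks for a metric which attains the B\"ar-Hijazi-Lott invariant
\[
  \lmin^+(g)=\inf_{\tilde g\in[g]}\la_1^+(\tilde g)\Vol(M,\tilde g)^{1/m},
\]
where $\la_1^+$ is the first positive Dirac eigenvalue. Such metrics correspond to least energy solutions of \eqref{SY} without zeros.

There are two obstacles. The first is the lack of compactness. One always has $\lmin^+(g)\le\la_S:=\frac m2\Vol(S^m)^{1/m}$, see \cite{AGHM}, and Ammann \cite{Am03,Am09} proved that a least energy solution exists if
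\begin{equation}\label{strict}
  \lmin^+(g)<\la_S .
\end{equation}
This inequality has been verified under additional hypotheses; see \cite{AHM,IX,SX,WX}. In particular, if the $\al$-invariant of $M$ vanishes, then the results on the mass endomorphism in \cite{AHM,ADHH,He10} give it, for $D$ or for $-D$, for generic metrics among those that are flat near a point.

The second obstacle has no counterpart in the scalar Yamabe problem. There is no maximum principle, so a solution may have zeros, and the associated metric degenerates there. This is why the infimum in \cite{Am09} is attained only by a generalized metric. For bounds on the dimension of the zero set see \cite{Bar,BW}. Ammann asked whether a generic metric admits a \emph{nowhere vanishing} solution. The question is recorded by Hermann \cite{He14}, who works with the $C^1$ topology on $\cR$ and proves a linear analogue in low dimensions: for $m=2,3$ the non-harmonic eigenspinors of a generic metric have no zeros.

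In this paper we remove the second obstacle for $C^\infty$-generic metrics, in every dimension $m\ge3$ and for all solutions at once. We remove the first one on a $C^1$-open and dense set. Together these results answer Ammann's question for $m\ge3$.

We use transversality in the manner of Uhlenbeck \cite{Uh} and Hermann \cite{He14}. One has to show that a solution $\phi$ of the linearized equation, possibly with a pole, is trivial if a certain symmetric $2$-tensor $T(\psi,\phi)$ vanishes. This is the main difficulty, since the condition consists of fewer than $m^2$ equations for a spinor with about $2^{m/2}$ components. The new ingredient is a local principle, Proposition~\ref{local}. For a generic metric, every pointwise identity satisfied by a local solution of a Dirac system forces further identities, which can be read off from a symbol. The principle can be iterated. Starting from $T(\psi,\phi)=0$ it yields one equation for each symmetric odd element of the Clifford algebra, and finally shows that $\phi$ comes from a symmetry. All this takes place away from the zeros of $\psi$, so nothing has to be known about their order or about the regularity of $\psi$ near them.

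\section{Statement of the main results}

We regard $\bS_m$ as a real module over the real Clifford algebra of $\R^m$, and write $(\cdot,\cdot)$ for the real part of its hermitian product. This module is irreducible if $m\equiv1,\dots,5\pmod 8$. Otherwise its nonzero proper submodules are the real forms $e^{i\theta}\bS_m^{\R}$. A submodule $\V$ defines a parallel subbundle $\V(M)$ whose sections are preserved by $D$. A section is \emph{full} in $\V$ if it does not lie in the bundle of a smaller submodule. Every nonzero spinor field is full in exactly one $\V$.

Let $K$ be the group of isometries of $\V$ that commute with Clifford multiplication, and let $\fk$ be its Lie algebra. The group $K$ acts on the solutions of \eqref{BND} in $\V(M)$. A solution $\psi$ which is full in $\V$ is called \emph{nondegenerate} if the linearization
\begin{equation}\label{L}
  L_\psi\phi=D\phi-(\la+|\psi|^\al)\phi-\al|\psi|^{\al-2}(\psi,\phi)\psi,
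\end{equation}
acting on sections of $\V(M)$, has kernel $\fk\psi$.

\begin{Thm}\label{thm1}
For every $\la\in\R$ there is a residual subset of $\cR$, in the $C^\infty$ topology, on which every nontrivial solution of \eqref{BND} is smooth, nowhere zero and nondegenerate.
\end{Thm}

\begin{Rem}
a) There is no restriction on the energy or on the sign of $\la$. Thus the theorem applies to the solutions found in \cite{Am09,BX,Is}, and to those produced by any other existence argument.

b) If $m\equiv0,6,7\pmod8$ and $\psi$ is real, then nondegeneracy refers to real variations. In all other cases it refers, up to a constant phase of $\psi$, to all variations.
\end{Rem}

We turn to the spinorial Yamabe problem. Let $\cO^+$ be the set of metrics which satisfy \eqref{strict} and for which $\dim\ker D_g$ is as small as possible. Let $\cG^+\subset\cO^+$ consist of those metrics for which no least energy solution of \eqref{SY} has a zero. For $g\in\cG^+$ the invariant $\lmin^+(g)$ is attained by a smooth Riemannian metric. Replacing $D$ by $-D$ defines $\lmin^-$, $\cO^-$ and $\cG^-$.

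\begin{Thm}\label{thm2}
\begin{itemize}
\item[\rm a)] The set $\cG^\pm$ is $C^1$-open, and it is $C^\infty$-dense in $\{g:\lmin^\pm(g)<\la_S\}$.
\item[\rm b)] If $m\ge4$, then $\cG^+$ is $C^1$-dense in $\cR$.
\item[\rm c)] If $m=4$ and $\widehat A(M)=0$, then $\cG^+$ is $C^\infty$-dense in $\cR$. If $m=3$, then $\cG^+\cup\cG^-$ is $C^\infty$-dense in $\cR$.
\end{itemize}
\end{Thm}

The answer to Ammann's question follows at once.

\begin{Cor}
For all $g$ in a $C^1$-open and dense subset of $\cR$, one of the equations $D_g\psi=\pm|\psi|^\al\psi$ has a smooth solution without zeros. For $m\ge4$ one may take the sign $+$. In particular, the conformal class of $g$ contains a smooth metric with a non-harmonic eigenspinor of constant length.
\end{Cor}

The same method gives uniqueness.

\begin{Thm}\label{thm3}
For all $g$ in a $C^\infty$-residual subset of $\cG^+$, exactly one metric of unit volume in $[g]$ attains $\lmin^+(g)$.
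\end{Thm}

Our last result shows that the strict inequality alone does not give a smooth minimizer.

\begin{Thm}\label{thm4}
Let $\Sigma$ be a closed oriented surface of genus two. There are a spin structure and a metric $g$ on $\Sigma\times S^1$ such that \eqref{strict} holds and every least energy solution of \eqref{SY} vanishes along a circle. No smooth metric in $[g]$ attains $\lmin^+(g)$.
\end{Thm}

\begin{Rem}
a) In the scalar Yamabe problem minimizers are always positive, so Theorem~\ref{thm4} describes a purely spinorial phenomenon. Theorem~\ref{thm3} corresponds to the generic uniqueness of Yamabe metrics proved by Anderson \cite{An}.

b) We do not prove $C^\infty$-density in Theorem~\ref{thm2}~b). The weaker topology enters only through \eqref{strict}.

c) We do not treat surfaces. There \eqref{SY} depends on finitely many conformal parameters only, and our local principle is not available.
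\end{Rem}

\section{Preliminaries on spinors}

\subsection{Clifford modules}\label{modules}

We refer to \cite{LM} for the standard facts used here. Let $Cl=Cl^0\oplus Cl^1$ be the real Clifford algebra of $\R^m$, with $e_j^2=-1$, and let $\Lambda^j\subset Cl$ be the span of the products of $j$ distinct basis vectors. A \emph{module} is a finite-dimensional Euclidean $Cl$-module $\V$ on which vectors act skew-symmetrically. Then $\Lambda^j$ acts symmetrically for $j\equiv0,3\pmod4$ and skew-symmetrically otherwise. For $v\ne0$ the vectors $v,e_1v,\dots,e_mv$ are orthogonal and of equal length. Hence
\begin{equation}\label{rank}
  \dim_\R\V>m\qquad\text{if }\V\ne0 .
\end{equation}

Since $Spin(m)\subset Cl^0$, every $Cl^0$-submodule defines a parallel subbundle, and every $Cl^0$-linear map $A$ defines a parallel bundle map. If $A$ maps one module to another, put $A'=e_1Ae_1^{-1}$. This map is $Cl^0$-linear, $A''=A$, and
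\[
  CA=A'C\qquad\text{for all }C\in Cl^1 .
\]
We call $v\in\V$ \emph{cyclic} if $Cl^0v=\V$. In that case also $Cl^1v=\V$, and a $Cl^0$-linear map on $\V$ is determined by its value at $v$.

Let $\Delta$ be an irreducible complex $Cl^0$-module, that is, $\Delta=\bS_m$ for odd $m$ and $\Delta=\bS_m^\pm$ for even $m$. For $\V\subset\bS_m$ let $H_\Delta(\V)$ be the complex vector space of real-linear, $Cl^0$-linear maps $\V\to\Delta$. Such a map extends to $\bS_m$ and then splits into a complex linear and an antilinear part. Schur's lemma therefore gives
\begin{equation}\label{two}
  \dim_\C H_\Delta(\V)\le2 .
\end{equation}
These maps, for all $\Delta$, separate the points of $\V$. A vector $v$ is cyclic if and only if $\ell v\ne0$ for all $\Delta$ and all nonzero $\ell\in H_\Delta(\V)$.

For $m=3,4$ the module $\bS_m$ is irreducible, and the commutant of $Cl$ is $\HH$, with transposition given by quaternionic conjugation. If $m=3$, then $e_1e_2e_3=\pm1$, the commutant of $Cl^0$ is also $\HH$, and every $v\ne0$ is cyclic. If $m=4$, put $\omega=e_1e_2e_3e_4$. The commutant of $Cl^0$ is then $\HH\oplus\HH\omega$, with $\omega$ central and $\omega'=-\omega$. A vector is cyclic if and only if both of its components $v^\pm$ in the eigenspaces of $\omega$ are nonzero.

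\subsection{Changing the metric}

If $f_1,\dots,f_m$ is a local orthonormal frame with $[f_i,f_j]=\sum_kc_{ijk}f_k$, then in the associated trivialization
\begin{equation}\label{frame}
  D=\sum_je_j\Big(f_j+\frac12\dv f_j\Big)+\frac18\sum_{i,j,k\ \rm distinct}c_{ijk}\,e_ie_je_k .
\end{equation}
We identify the spinor bundles of different metrics as in Bourguignon and Gauduchon \cite{BG}. Under a variation $\dot g=h$, the frame components of $\nabla\psi$ and the Dirac operator change by
\begin{align}
  (\nabla_j\psi)^{\boldsymbol\cdot}&=-\frac12\sum_kh_{jk}\nabla_k\psi+\frac14\sum_{a\ne b}(\nabla_ah)_{jb}\,e_ae_b\psi,\label{var1}\\
  \dot D_h\psi&=-\frac12\sum_{j,k}h_{jk}e_j\nabla_k\psi+\frac14(d\tr h-\dv h)\cdot\psi.\label{var2}
\end{align}
Let $T(\psi,\phi)$ be the trace-free symmetric part of the tensor $(e_j\nabla_k\psi,\phi)+(e_j\nabla_k\phi,\psi)$. Integration by parts shows that
\begin{equation}\label{EM}
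  \int_M(\dot D_h\psi,\phi)=-\frac14\int_M\langle h,T(\psi,\phi)\rangle\qquad\text{if }\tr h=0 .
\end{equation}

\subsection{Results from the literature}

\begin{itemize}
\item[(R1)] (Unique continuation \cite{BMW}.) Let $\chi\in W^{1,2}_{loc}$ satisfy $D\chi=B\chi$ on a connected open set, where $B$ is a locally bounded real-linear bundle map. If $\chi$ vanishes on a nonempty open subset, then $\chi=0$.
\item[(R2)] (\cite{Am03,Am09}.) The functional
\[
  J_g(\psi)=\|D_g\psi\|_p^2\Big/\int_M(D_g\psi,\psi),
\]
defined where the denominator is positive, is conformally invariant, and $\inf J_g=\lmin^+(g)>0$. If \eqref{strict} holds, the infimum is attained by a solution of \eqref{SY}.
\item[(R3)] (\cite{Am09,Is}.) Every nontrivial solution $\psi\in L^q$ of \eqref{SY} on $\R^m$ has $\|\psi\|_q^q\ge\la_S^m$.
\item[(R4)] (\cite{ADH}.) The metrics for which $\dim\ker D_g$ is minimal form a $C^1$-open and $C^\infty$-dense set. The minimum is $0$ if $m=3$, or if $m=4$ and $\widehat A(M)=0$.
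\end{itemize}

A nontrivial solution of \eqref{SY} has $\|\psi\|_q^q=J_g(\psi)^m$. Under \eqref{strict}, the least energy solutions are thus the solutions that minimize $J_g$. If such a $\psi$ has no zeros, then $|\psi|^{2\al}g$ has the eigenvalue $1$ and volume $\lmin^+(g)^m$, so it attains the invariant. Conversely, let a smooth metric $\tilde g$ attain the invariant, and let $\varphi$ be an eigenspinor for $\la_1^+(\tilde g)$. H\"older's inequality gives $J_{\tilde g}(\varphi)\le\lmin^+(g)$. Equality must hold, so $|\varphi|$ is constant. Hence, up to a constant factor, $\tilde g$ comes from a least energy solution without zeros.

\section{Local solutions for generic metrics}

Let $\W$ be a module, $\Omega\subset\W$ an open $Spin(m)$-invariant set, and $N:\Omega\to\W$ a smooth equivariant map. A \emph{local solution} is a smooth $\Omega$-valued section $\Psi$ over an open subset of $M$ with
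\begin{equation}\label{system}
  D_g\Psi=N(\Psi).
\end{equation}
A \emph{transverse pair} $(\xi,h)$ consists of a unit vector $\xi\in\R^m$ and a trace-free symmetric matrix $h$ with $h\xi=0$. We write $h_j=he_j\in\R^m\subset Cl$.

The next proposition is the basis of the paper. Its proof compares numbers of equations and unknowns on high order jets, a device familiar from Thom's transversality theorem and from \cite{Gr}.

\begin{Prop}\label{local}
Let $\E$ be a finite-dimensional real representation of $Spin(m)$, and let $f:\Omega\times(\R^m\otimes\W)\to\E$ be smooth and equivariant. There is a $C^\infty$-residual set of metrics with the following property. Suppose that $\Psi$ is a local solution with $f(\Psi,\nabla\Psi)\equiv0$. Let $v=\Psi(x)$ and $w_j=\nabla_j\Psi(x)$ be its components in any orthonormal frame at any point of its domain. Then for every transverse pair $(\xi,h)$:
\begin{itemize}
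\item[\rm a)] $\sum_j\partial_{w_j}f(v,w)[\xi h_jv]=0$;
\item[\rm b)] $df(v)\big[\sum_j\xi h_jw_j\big]=0$, provided $f$ does not depend on $w$.
\end{itemize}
\end{Prop}

\begin{proof}
{\sc Step 1:} \emph{Reduction to a rank estimate.} It suffices to work in one coordinate ball. The frame $g^{-1/2}\partial_j$ trivializes the bundles, and
\[
  (g,\Psi)\mapsto\big(D_g\Psi-N(\Psi),\,f(\Psi,\nabla\Psi)\big)
\]
becomes a translation invariant differential operator of order one. It induces a smooth map $\mathcal F$ from $G\times P$ to the $k$-jets of $(\W\oplus\E)$-valued functions. Here $G$ and $P$ are the manifolds of $(k+1)$-jets at $0$ of metrics and of $\Omega$-valued functions. Let $Z$ be the set of zeros of $\mathcal F$ for which a) or b) fails at $0$. Put $d=\dim\W$ and $n_k=\binom{m+k}m$. We shall prove that
\begin{equation}\label{rk}
  \operatorname{rank}d\mathcal F\ge(d+1)n_k\qquad\text{on }Z .
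\end{equation}
Granting this, $Z$ is covered by countably many submanifolds of dimension at most $\dim G+dn_{k+1}-(d+1)n_k$. Since $n_{k+1}/n_k\to1$, we can fix $k$ so that this number is less than $\dim G-m$. The projection of $Z$ to $G$ is then covered by countably many compact sets $C_i$, each a smooth image of a compact piece of a manifold of dimension less than $\dim G-m$.

Let $Q$ be a compact subset of the chart. The metrics whose jets avoid $C_i$ at all points of $Q$ form an open set. This set is also dense. Indeed, add to a given metric a symmetric matrix polynomial of degree at most $k+1$, multiplied by a cut-off function equal to $1$ near $Q$. The polynomial is a smooth function of $x\in Q$ and of the jet of the new metric at $x$. So the polynomials for which one of these jets lies in $C_i$ form a null set. A countable intersection gives the required residual set.

\smallskip
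{\sc Step 2:} \emph{Preparations for \eqref{rk}.} Represent a point of $Z$ by smooth data $(g,\Psi)$. At a zero of $\mathcal F$, the rank does not depend on the coordinates or on the identification of the bundles. We may therefore use normal coordinates and a radially parallel frame for $g$, together with \eqref{var1} and \eqref{var2}. For a variation $(\dot g,\dot\Psi)=(h,\chi)$ let
\[
  \dot F=D\chi-N'(\Psi)\chi+\dot D_h\Psi
\]
and $\dot f$ be the two components of the linearized operator.

The flat operator $D_0=\sum e_j\partial_j$ maps the homogeneous polynomials of degree $l+1$ onto those of degree $l$, because $-D_0^2$ is the Laplacian $\sum\partial_j^2$. Solving degree by degree, we see that any $k$-jet of order $O(|x|^l)$ is the jet of $\dot F$ for a variation $(0,\chi)$ with $\chi=O(|x|^{l+1})$.

Let $(\xi^0,h^0)$ be a transverse pair for which a) or b) fails, and choose a linear form $\ell$ on $\E$ that detects the failure. For \eqref{rk} it now suffices to find, for every homogeneous real polynomial $\pi$ of degree $l\le k$, a variation with
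\begin{equation}\label{goal}
  \dot F=O(|x|^{k+1}),\qquad \ell(\dot f)=\pi+O(|x|^{l+1}).
\end{equation}
For $\xi\in\R^m$ put $\Pi=|\xi|^2-\xi\xi^T$ and
\[
  H(\xi)=|\xi|^2\,\Pi h^0\Pi-\frac{\tr(\Pi h^0\Pi)}{m-1}\,\Pi .
\]
This is a homogeneous polynomial of degree $6$ with $\tr H(\xi)=0$, $H(\xi)\xi=0$ and $H(\xi^0)=h^0$. Let $\sigma$ be a homogeneous real polynomial of degree $l+7$, and set $\kappa=H(\partial)\sigma$. Then $\kappa$ is homogeneous of degree $l+1$, trace-free, and satisfies $\sum_a\partial_a\kappa_{aj}=0$.

\smallskip
{\sc Step 3:} \emph{Proof of \eqref{goal}.} Suppose that a) fails. Take the frame components of $h$ to be $\kappa$. Then $\tr h=0$ and $\dv h=O(|x|^{l+2})$, so $\dot D_h\Psi=O(|x|^{l+1})$. We can thus choose $\chi=O(|x|^{l+2})$ with $\dot F=O(|x|^{k+1})$. In degree $l$ only the last term of \eqref{var1} contributes to $\dot f$. Hence
\begin{equation}\label{symbol}
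  \ell(\dot f)=R(\partial)\sigma+O(|x|^{l+1}),
\end{equation}
where $R(\xi)=\frac14\,\ell\big(\sum_j\partial_{w_j}f(v,w)[\xi H(\xi)_jv]\big)$.

Suppose that b) fails. Take $h=\sum_a\partial_a^2\kappa$, which has degree $l-1$ and is zero if $l=0$. Then $\dot D_h\Psi=-\frac12\sum_jh_jw_j+O(|x|^l)$. The polynomial $\chi_0=-\frac12D_0\sum_j\kappa_jw_j$ has degree $l$ and satisfies $D_0\chi_0=\frac12\sum_jh_jw_j$. We can thus choose $\chi=\chi_0+O(|x|^{l+1})$ with $\dot F=O(|x|^{k+1})$. Again \eqref{symbol} holds, now with $R(\xi)=-\frac12\,\ell\big(df(v)[\sum_j\xi H(\xi)_jw_j]\big)$.

In both cases $R$ is homogeneous of degree $7$ and $R(\xi^0)\ne0$. The operator $R(\partial)$ maps the homogeneous polynomials of degree $l+7$ onto those of degree $l$, since its adjoint is multiplication by $R$, which is injective. Choosing $\sigma$ with $R(\partial)\sigma=\pi$ proves \eqref{goal}.
\end{proof}

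Proposition~\ref{local} will be applied to finitely many choices of $(\W,N,f)$ only, because a constant phase reduces the nonzero submodules of $\bS_m$ to at most two. We call a metric \emph{regular} if it belongs to all the resulting residual sets. In the rest of this section $g$ is regular and $\Psi$ is a local solution.

For the matrices $h^+=e_2\otimes e_3+e_3\otimes e_2$ and $h^-=e_2\otimes e_2-e_3\otimes e_3$ one computes
\begin{equation}\label{cliff}
  \sum_jh_j^+e_1h_j^-=2e_1e_2e_3,\qquad \sum_je_1h_j^-e_1h_j^-=-2 .
\end{equation}

\begin{Lem}\label{flow}
If $f$ does not depend on $w$ and $f(\Psi)\equiv0$, then $df(\Psi)[Q\Psi]=0$ for all $Q\in\Lambda^0\oplus\Lambda^4$.
\end{Lem}

\begin{proof}
The expression in Proposition~\ref{local}~b) is linear in $\xi\otimes h$. So it defines an equivariant function of $(v,w)$, with values in the linear maps from the span of these tensors to $\E$. This function vanishes along $\Psi$. Applying part a) to it gives
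\[
  df(v)\Big[\sum_j\xi h_j\,\tilde\xi\tilde h_j\,v\Big]=0
\]
for any two transverse pairs. Take $(\tilde\xi,\tilde h)=(e_1,h^-)$, and take $(\xi,h)=(e_1,h^-)$ or, if $m\ge4$, $(\xi,h)=(e_4,h^+)$. By \eqref{cliff} we obtain the claim for $Q=1$ and $Q=e_1e_2e_3e_4$. The frame is arbitrary, so the lemma follows.
\end{proof}

\begin{Lem}\label{forms}
Let $S$ be a symmetric $Cl$-linear endomorphism of $\W$. If $T(\Psi,S\Psi)\equiv0$, then $(C\Psi,S\Psi)=0$ for all $C\in Cl^1$.
\end{Lem}

\begin{proof}
For $C\in\Lambda^j$ with $j\equiv1\pmod4$ the map $SC$ is skew and there is nothing to prove. Next, $\langle h^+,T(\Psi,S\Psi)\rangle=2\sum_j(h_j^+w_j,Sv)$. Proposition~\ref{local}~a) with the pair $(e_1,h^-)$ and \eqref{cliff} give $(e_1e_2e_3v,Sv)=0$. This settles $\Lambda^3$.

Suppose that the claim holds for $\Lambda^j$ and that $j+4\le m$. Apply Lemma~\ref{flow} to the function which sends $v$ to the linear form $C\mapsto(Cv,Sv)$ on $\Lambda^j$. We get $((CQ+QC)v,Sv)=0$ for $Q\in\Lambda^4$. For $Q=e_1e_2e_3e_4$ and $C=e_5\cdots e_{j+4}$ we have $CQ+QC=2e_1\cdots e_{j+4}$. This settles $\Lambda^{j+4}$.
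\end{proof}

\begin{Lem}\label{relations}
Let $m\ge5$ and $r\in\{1,2\}$. Let $\ell_0,\dots,\ell_r:\W\to\Delta$ be $Cl^0$-linear, and put $\chi_a=\ell_a\Psi$. Suppose that $\chi_1,\dots,\chi_r$ are pointwise independent over $\C$ and that $\chi_0=\sum_{a\ge1}c_a\chi_a$ with complex functions $c_a$. Then the $c_a$ are locally constant.
\end{Lem}

\begin{proof}
At a given point let $Y\subset\Delta$ be the complex span of $\chi_1,\dots,\chi_r$, and put
\[
  z_j=\nabla_j\chi_0-\sum_ac_a\nabla_j\chi_a=\sum_a(\nabla_jc_a)\chi_a\in Y .
\]
Proposition~\ref{local}~b), applied to $f(v)=\ell_0v\wedge\dots\wedge\ell_rv$ with the complex exterior product, shows that $\sum_j\xi h_jz_j\in Y$ for all transverse pairs.

Fix $j\ne k$, and put $\eta=e_j\pm ie_k$ and $y=\eta(z_j\pm iz_k)\in\bS_m$. Taking for $h$ the real and the imaginary part of $\eta\otimes\eta$, we find that $\xi y\in Y$ for all real $\xi\perp e_j,e_k$. If $y\ne0$, the vectors $\xi y$ fill a real subspace of dimension $m-2\ge3$, so they span $Y$ over $\C$. They are all annihilated by $\eta$, since $\eta\xi=-\xi\eta$ and $\eta^2=0$. Hence $\eta Y=0$, which contradicts $y\ne0$.

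So $y=0$ for both signs, and adding gives $e_jz_j=e_kz_k$. Thus $z_j=e_jz$ for a single spinor $z$. If $z\ne0$, these are $m\ge5$ nonzero orthogonal vectors in $Y$, whereas $\dim_\R Y\le4$. Therefore all $z_j$ vanish.
\end{proof}

\section{The energy-momentum tensor of solutions}

In this section $g$ is regular. We apply the preceding results to \eqref{BND} on the set $\{\psi\ne0\}$, to its coupling with the linearized equation, and to two copies of \eqref{SY}. Each of these systems has the form \eqref{system}. Let $\psi$ be a nontrivial solution of \eqref{BND} which is full in $\V$, and put $u=\la+|\psi|^\al$.

\begin{Lem}\label{cyclic}
On an open dense subset of $M$, the value $\psi(x)$ is cyclic in $\V$ and $u(x)\ne0$.
\end{Lem}

\begin{proof}
Both conditions are open, and $\{\psi\ne0\}$ is dense by (R1). Lemma~\ref{flow} with $f(v)=\la+|v|^\al$ and $Q=1$ shows that $u$ does not vanish on any open set.

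Suppose that $\psi$ is nowhere cyclic on a nonempty open set $U$. We may assume that $\psi\ne0$ and $u\ne0$ on $U$, so that $m\ge4$. We claim that, after shrinking $U$, the values of $\psi$ lie in a fixed proper $Cl^0$-submodule. For $m=4$ this holds because $\psi^+$ or $\psi^-$ vanishes on an open subset. For $m\ge5$ there is a $\Delta$ such that $\ell\mapsto\ell\psi(x)$ fails to be injective on $H_\Delta(\V)$ for all $x$ in an open subset. By \eqref{two}, on a smaller set either a basis element of $H_\Delta(\V)$ annihilates $\psi$, or $\ell_0\psi=c\,\ell_1\psi$ with $\ell_1\psi\ne0$ for a basis $\ell_0,\ell_1$. In the second case $c$ is locally constant by Lemma~\ref{relations}. The claim follows.

Let $\V_0$ be the smallest $Cl^0$-submodule containing the values of $\psi|_U$. Then $\psi=u^{-1}D\psi$ takes values in the $Cl^0$-submodule $Cl^1\V_0=e_1\V_0$. By minimality $\V_0\subset e_1\V_0$, and the dimensions agree. So $\V_0$ is a $Cl$-submodule. The component $\chi$ of $\psi$ orthogonal to $\V_0$ solves $D\chi=u\chi$ and vanishes on $U$. By (R1) it vanishes identically, which contradicts fullness.
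\end{proof}

We record a consequence of Lemma~\ref{relations}. Suppose that $m\ge5$, that $(\psi_1,\psi_2)$ is a local solution in $\V_1\oplus\V_2$ with $\V_i\subset\bS_m$, and that $\psi_1$ is cyclic. Then
\begin{equation}\label{const}
  \psi_2=A(x)\psi_1\text{ with $Cl^0$-linear }A(x)\quad\Longrightarrow\quad A\text{ is locally constant.}
\end{equation}
Indeed, let $\ell$ run through a basis of $H_\Delta(\V_2)$ and expand $\ell A(x)$ in a basis of $H_\Delta(\V_1)$. By \eqref{two} the lemma applies, so the coefficients are locally constant.

\begin{Prop}\label{jacobi}
Let $x_0\in M$, and let $\phi$ be a $W^{1,2}_{loc}$ section of $\V(M)$ over $M\setminus\{x_0\}$ with $L_\psi\phi=0$. If $T(\psi,\phi)=0$ on $\{\psi\ne0\}\setminus\{x_0\}$, then $\phi\in\fk\psi$.
\end{Prop}

\begin{proof}
We work on a ball which avoids $x_0$ and lies in the set given by Lemma~\ref{cyclic}. Lemma~\ref{forms}, with $\Psi=(\psi,\phi)$ and $S$ the exchange of the two components, gives
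\begin{equation}\label{polar}
  (C\psi,\phi)+(C\phi,\psi)=0\qquad\text{for all }C\in Cl^1 .
\end{equation}
Let $E\in Cl^0$ satisfy $E\psi=0$. Replacing $C$ by $C^TE$ in \eqref{polar} shows that $E\phi$ is orthogonal to $Cl^1\psi=\V$, so $E\phi=0$. Hence $E\psi\mapsto E\phi$ is a well defined $Cl^0$-linear endomorphism $A=A(x)$ of $\V$. It is smooth in $x$, and $\phi=A\psi$. Now \eqref{polar} reads $(C\psi,(A+A'^T)\psi)=0$, so
\begin{equation}\label{lie}
  A^T=-A' .
\end{equation}
Equivalently, each $e_jA$ is symmetric. With $A_j=\nabla_jA$, the equation $L_\psi\phi=0$ becomes
\begin{equation}\label{Aeq}
  \sum_je_jA_j\psi=\big(u(A-A')+c\big)\psi,\qquad c=\al|\psi|^{\al-2}(\psi,A\psi).
\end{equation}
We show that $A$ is constant and that $A=A'$.

\smallskip
{\sc Case 1:} $m\ge5$. By \eqref{const}, $A$ is constant. Since $\psi$ is cyclic, \eqref{Aeq} gives $u(A-A')+c=0$. Applying the operation $'$ gives $u(A'-A)+c=0$. Hence $A=A'$.

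\smallskip
{\sc Case 2:} $m\le4$. We first show that $A(x)$ is an imaginary quaternion. For $m=3$ this is \eqref{lie}. For $m=4$, \eqref{lie} says that $A=a+t\omega$ with $a$ imaginary and $t$ real. The map $\omega e_jA_j$ is skew, being the product of the anticommuting symmetric maps $\omega$ and $e_jA_j$. The scalar product of \eqref{Aeq} with $\omega\psi$ therefore gives
\[
  t\big(2\la|\psi|^2+f_1(\psi)\big)=0,\qquad f_1(v)=2|v|^{\al+2}+\al|v|^{\al-2}(v,\omega v)^2>0 .
\]
If the bracket vanished on an open set, Lemma~\ref{flow} with $Q=1$ would give $4\la|\psi|^2+(2+\al)f_1(\psi)=0$ there. Then $f_1(\psi)=0$, which is impossible. So $t=0$.

Thus $A=A'$, $c=0$ and $\sum_je_jA_j\psi=0$. Each $A_k$ is skew and $Cl$-linear, so $A_k\psi\perp\Lambda^3\psi$. Put $\mu_{jk}=(e_jA_k\psi,\psi)$. Pairing the equation $\sum_je_jA_j\psi=0$ with $\psi$ shows that $\mu$ is trace-free. Pairing it with $e_ae_b\psi$, $a\ne b$, shows that $\mu$ is symmetric. Since $e_jA$ is symmetric, the terms of $T(\psi,A\psi)$ without derivatives of $A$ cancel, and $\mu=T(\psi,\phi)=0$. So $A_k\psi$ is orthogonal to $(\Lambda^1\oplus\Lambda^3)\psi=Cl^1\psi=\V$, and $A_k=0$.

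\smallskip
In both cases $A$ is constant, $Cl$-linear and, by \eqref{lie}, skew. Thus $A\in\fk$. The section $\phi-A\psi$ solves $L_\psi\chi=0$ on the connected set $M\setminus\{x_0\}$ and vanishes on a ball. By (R1) it is zero.
\end{proof}

\begin{Prop}\label{pair}
If $\psi_1,\psi_2$ are nontrivial solutions of \eqref{SY} with $T(\psi_1,\psi_1)=T(\psi_2,\psi_2)$, then $|\psi_1|=|\psi_2|$.
\end{Prop}

\begin{proof}
Let $\psi_i$ be full in $\V_i$, and put $u_i=|\psi_i|^\al$. It suffices to work on the open dense set where both spinors are cyclic. Lemma~\ref{forms} with $S=\operatorname{diag}(1,-1)$ gives
\begin{equation}\label{equal}
  (C\psi_1,\psi_1)=(C\psi_2,\psi_2)\qquad\text{for all }C\in Cl^1 .
\end{equation}
For $m=3$ the claim follows by taking $C=e_1e_2e_3$.

Let $m=4$. The vector field $X$ with components $(e_j\omega\psi_i,\psi_i)=2(e_j\psi_i^+,\psi_i^-)$ does not depend on $i$. Its length is $2|\psi_i^+||\psi_i^-|$, because the half-spinor spaces have real dimension four. With $d_i=(\omega\psi_i,\psi_i)$ we obtain $|\psi_i|^4=|X|^2+d_i^2$ and $\dv X=-2u_id_i$. The function $d\mapsto d(|X|^2+d^2)^{\al/4}$ is strictly increasing. Hence $d_1=d_2$ and $|\psi_1|=|\psi_2|$.

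Let $m\ge5$. If $E\in Cl^0$ and $E\psi_1=0$, then \eqref{equal} gives $E\psi_2\perp Cl^1\psi_2=\V_2$. As before, $\psi_2=A\psi_1$ with a $Cl^0$-linear map $A\ne0$, which is locally constant by \eqref{const}. The two equations give $u_1A'=u_2A$, and hence also $u_1A=u_2A'$. So $u_1=u_2$.
\end{proof}

\section{Test spinors and auxiliary estimates}

We begin with compactness under $C^1$ convergence of the metric.

\begin{Lem}\label{compact}
Let $g_i\to g$ in $C^1$, and let $\psi_i$ solve \eqref{SY} for $g_i$.
\begin{itemize}
\item[\rm a)] If $\limsup\|\psi_i\|_q^q<\la_S^m$, then a subsequence converges to a solution for $g$, in $W^{1,s}$ for all $s<\infty$.
\item[\rm b)] The set $\cO^+$ is $C^1$-open. If $g\in\cO^+$ and the $\psi_i$ have least energy, then {\rm a)} applies and the limit is a least energy solution.
\end{itemize}
\end{Lem}

\begin{proof}
a) By \eqref{frame} the coefficients of $D_{g_i}$ converge uniformly. So the elliptic $L^s$ estimates are uniform in $i$, and it suffices to bound $\mu_i=\max|\psi_i|=|\psi_i(x_i)|$. Suppose that $\mu_i\to\infty$. In local coordinates, a subsequence of $y\mapsto\mu_i^{-1}\psi_i(x_i+\mu_i^{-\al}y)$ then converges locally uniformly to a nontrivial solution on Euclidean space. The rescaling preserves the $L^q$ norm, so this contradicts (R3).

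b) By (R2), $\lmin^+$ is upper semicontinuous in the $C^1$ topology. With (R4) this shows that $\cO^+$ is open, that a) applies, and that the limit has $\|\psi\|_q^q\le\lmin^+(g)^m$. The kernels of the $D_{g_i}$ eventually have the same dimension as $\ker D_g$. Hence there is a uniform estimate
\[
  \inf_{\kappa\in\ker D_{g_i}}\|\chi-\kappa\|_{W^{1,p}}\le C\|D_{g_i}\chi\|_p .
\]
Since $W^{1,p}\subset L^q$, the functionals $J_{g_i}$ have a common positive lower bound. So $\psi\ne0$.
\end{proof}

We shall use the following expansion. Let $D_g\psi=c|\psi|^\al\psi$ with $c>0$ and $\psi$ nowhere zero, and let $\tilde g$ have the same volume form as $g$. Suppose that $\Xi=D_{\tilde g}\psi-D_g\psi$ is small and supported in a fixed compact set. Since $|D_g\psi|^{p-2}D_g\psi$ is a constant multiple of $\psi$,
\begin{equation}\label{logJ}
  \log J_{\tilde g}(\psi)=\log J_g(\psi)+\frac{\int(\Xi,\psi)}{\int(D_g\psi,\psi)}+O(\|\Xi\|_\infty^2).
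\end{equation}

Our test spinors are built from the standard solutions on $\R^m$. For a unit spinor $v_0$ and $\eps\ge0$ put
\[
  \gamma_\eps(x)=(\eps^2+r^2)^{-m/2}(\eps-x)v_0,\qquad r=|x| .
\]
Then $|\gamma_\eps|=(\eps^2+r^2)^{-(m-1)/2}$ and $D_0\gamma_\eps=m\eps(\eps^2+r^2)^{-1}\gamma_\eps$. For the Euclidean metric one has $J(\gamma_1)=\la_S$.

The next construction uses metrics whose principal axes rotate along a line. Downes, Levitin and Vassiliev \cite{DLV} used such metrics on the three-torus to shift a Dirac eigenvalue.

\begin{Prop}\label{helix}
If $m\ge4$, then the metrics satisfying \eqref{strict} are $C^1$-dense in $\cR$.
\end{Prop}

\begin{proof}
Since $m\ge4$, we can choose $v_0$ with $e_1e_2e_3v_0=-v_0$. Choose a nonzero $\zeta\in C_c^\infty(\R^m)$ supported where $(e_1e_2e_3\gamma_1,\gamma_1)<0$. Let $\sigma(t)$ be the matrix which equals
\[
  \begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix}
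\]
on the $(x_2,x_3)$-plane and vanishes on its orthogonal complement. For $n\ge1$ and $|a|\le1/n$ put $b=\exp(a\zeta(x)\sigma(nx_1))$. Let $g_a$ be the metric on $\R^m$ with orthonormal frame $b\partial_j$. It has the Euclidean volume form.

In \eqref{frame} the derivative $\partial_1$ falls on $b$ only in $c_{1jk}=-c_{j1k}=(b^{-1}\partial_1b)_{kj}$, where $j,k\in\{2,3\}$. On the $(x_2,x_3)$-plane we have $b=\cosh(a\zeta)+\sinh(a\zeta)\sigma$, which gives $c_{123}-c_{132}=2n\sinh^2(a\zeta)$. Hence
\[
  D_{g_a}\gamma_1-D_0\gamma_1=a\,\Xi_n+\frac n2\sinh^2(a\zeta)\,e_1e_2e_3\gamma_1+O(a^2).
\]
Here all terms are supported in $\operatorname{supp}\zeta$, the spinor $\Xi_n$ does not depend on $a$, and both $\Xi_n$ and the constant in $O(a^2)$ are bounded independently of $n$. Choose the sign of $a$ so that $a\int(\Xi_n,\gamma_1)\le0$. By \eqref{logJ} there are $c,C>0$, independent of $n$, such that
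\[
  \log J_{g_a}(\gamma_1)\le\log\la_S-(cn-C)a^2
\]
for small $|a|$. We fix $n$ with $cn-C\ge1$.

Next we multiply $\gamma_1$ by a cut-off function which equals $1$ on $B_R$, is supported in $B_{2R}$, and has gradient $O(1/R)$. This changes $\|D\gamma_1\|_p^p$ by $O(R^{m-mp})$ and the denominator of $J$ by $O(R^{1-m})$. For $m\ge4$ we have $mp-m=m(m-1)/(m+1)\ge12/5$. Take $|a|=R^{-11/10}$. For large $R$ the gain $a^2$ exceeds these errors, and we obtain a spinor supported in $B_{2R}$ with $J_{g_a}<\la_S$.

Every metric on $M$ is a $C^1$-limit of metrics which are flat on some ball $B_\delta$. On such a ball replace the metric by the one with coefficients $g_a(2Rx/\delta)$. By scale invariance and (R2), the new metric satisfies \eqref{strict}. Its $C^1$ distance from the old one is $O(|a|R)$, which tends to zero as $R\to\infty$.
\end{proof}

In low dimensions we use instead the mass of the Green function, following the idea of \cite{AHM,He10}. No flatness assumption is needed.

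\begin{Prop}\label{mass}
Let $m=3$, or let $m=4$ and $\widehat A(M)=0$. Then the metrics with $\min\{\lmin^+,\lmin^-\}<\la_S$ are $C^\infty$-dense in $\cR$.
\end{Prop}

\begin{proof}
By (R4) it suffices to approximate a regular metric for which $D$ is invertible. By \cite[Theorem~5.1]{LP} we can change it conformally inside a small ball $B$ so that $\det g=1+O(r^5)$ in normal coordinates at the centre $x_0$. We shall perturb the metric only outside $\overline B$, so the conformal change can be undone afterwards.

The symmetric matrix $b=g^{-1/2}$ satisfies $bx=x$ and $b=1+O(r^2)$. Since $\tr\log b=O(r^5)$, it also satisfies $\tr(b-1)=O(r^4)$. In the frame $b\partial_j$, the terms of order zero in \eqref{frame} are a vector $X=O(r)$ and a $3$-form $W$. The part of $W$ that is linear in $b-1$ vanishes by the symmetry of $b$, so $W=O(r^3)$.

Choose $v_0$ cyclic, and let $\eta$ be a radial cut-off function supported in $B$ and equal to $1$ near $x_0$. Off $x_0$ we have $D(\eta\gamma_\eps)=\varphi_\eps+\rho_\eps$, where $\varphi_\eps=\eta D_0\gamma_\eps$ and
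\[
  \rho_\eps=d\eta\cdot\gamma_\eps+\eta(X+W)\gamma_\eps+\eta\tr(b-1)(\eps^2+r^2)^{-m/2}v_0 .
\]
Since $(X\gamma_\eps,\gamma_\eps)=0$, we have $|\rho_\eps|\le Cr^{2-m}$ and $|(\rho_\eps,\gamma_\eps)|\le Cr^{5-2m}$. For $m\le4$ these bounds lie in $L^p$ and in $L^1$, respectively. The operator $D^{-1}:L^p\to L^q$ is bounded, so dominated convergence gives
\[
  \int(D^{-1}\rho_\eps-\eta\gamma_\eps,\rho_\eps)\ \longrightarrow\ \mu:=\int(\Gamma,\rho_0),\qquad \Gamma=D^{-1}\rho_0-\eta\gamma_0 .
\]
For $\eps>0$ we test with the smooth spinor $\chi_\eps=D^{-1}\varphi_\eps=\eta\gamma_\eps-D^{-1}\rho_\eps$. Put $I=\int_{\R^m}(D_0\gamma_1,\gamma_1)$. The symmetry of $D^{-1}$ and the expansion of the volume form give
\begin{align*}
  \int(D\chi_\eps,\chi_\eps)&=\int(\varphi_\eps,\eta\gamma_\eps)-\int(\chi_\eps,\rho_\eps)=\eps^{1-m}\big(I+O(\eps^m)\big)+\mu+o(1),\\
  \|D\chi_\eps\|_p^2&=\eps^{1-m}\big(\la_SI+O(\eps^m)\big).
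\end{align*}
Thus $\mu>0$ implies $\lmin^+<\la_S$. Reversing the sign of Clifford multiplication changes the signs of $D$, $\gamma_0$ and $\mu$, and leaves $\rho_0$ unchanged. So $\mu<0$ implies $\lmin^-<\la_S$.

It remains to arrange that $\mu\ne0$. A volume preserving variation $h$ supported outside $\overline B$ does not affect $\eta\gamma_0$ or $\rho_0$. By \eqref{EM},
\[
  \dot\mu=-\int(\dot D_h\Gamma,\Gamma)=\frac14\int\langle h,T(\Gamma,\Gamma)\rangle .
\]
The spinor $\Gamma$ is harmonic off $x_0$. It does not vanish identically, because $\eta\gamma_0\notin L^q$. For $m=4$ the same is true of $\Gamma^+$ and $\Gamma^-$. By (R1), $\Gamma$ is cyclic at some point outside $\overline B$. If $T(\Gamma,\Gamma)$ vanished outside $\overline B$, then Lemma~\ref{forms} with $N=0$ and $S=1$ would give $\Gamma\perp Cl^1\Gamma=\bS_m$ at that point, which is absurd. Hence $\dot\mu\ne0$ for some $h$.
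\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm1}}

Fix $0<\beta<\al$ and a nonzero submodule $\V\subset\bS_m$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of $C^{1,\beta}$ and of $C^{0,\beta}$ sections of $\V(M)$. The map
\[
  F(g,\psi)=D_g\psi-\la\psi-|\psi|^\al\psi
\]
is of class $C^1$ from $\mathcal X$ to $\mathcal Y$. Indeed, the derivative of $v\mapsto|v|^\al v$ is $\al$-H\"older. Its composition with $\psi\in\mathcal X$ is therefore locally bounded in $C^{0,\al}$ and continuous in $C^0$, hence continuous in $C^{0,\beta}$.

Let $\cS_n(g)$ be the set of solutions $\psi\in\mathcal X$ with $\|\psi\|_\infty\le n$ whose $L^2$ distance from the sections of $\V_0(M)$ is at least $1/n$ for every proper submodule $\V_0\subset\V$, including $0$. The proper submodules form a compact family, so every full solution lies in some $\cS_n(g)$. Elliptic estimates give the following compactness property:
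\begin{equation}\label{proper}
\begin{gathered}
  \text{if $g_i\to g$ smoothly and $\psi_i\in\cS_n(g_i)$, then a subsequence}\\
  \text{converges in $\mathcal X$ to an element of $\cS_n(g)$.}
\end{gathered}
\end{equation}
The group $K$ acts freely on full solutions. For them $\ker L_\psi$ contains the space $\fk\psi$ of dimension $\dim\fk$, so nondegeneracy is an open condition. Let $\cR_n$ be the set of metrics for which all elements of $\cS_n(g)$ are nowhere zero and nondegenerate. By \eqref{proper} it is open. Up to a phase there are at most two modules $\V$, and solutions without zeros are smooth. It therefore suffices to show that every regular metric $g$ lies in the closure of $\cR_n$.

\smallskip
{\sc Step 1:} \emph{Transversality.} Let $\psi\in\cS_n(g)$ and $x_0\in M$, and let $\Pi_\psi$ be the $L^2$-orthogonal projection onto $(\fk\psi)^\perp$. We claim that the map
\begin{equation}\label{onto}
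  (h,\chi)\longmapsto\big(\Pi_\psi(L_\psi\chi+\dot D_h\psi),\ \chi(x_0)\big)\in\Pi_\psi\mathcal Y\times\V,
\end{equation}
defined for smooth symmetric tensors $h$ and $\chi\in\mathcal X$, is onto.

Take $s>m$ and consider first the same map without $\Pi_\psi$, for $\chi\in W^{1,s}$ and with target $L^s\times\V$. Since $L_\psi$ is Fredholm, the range is closed. Let $(\phi,w)\in L^{s/(s-1)}\times\V$ annihilate it. Then
\[
  L_\psi\phi+w\delta_{x_0}=0
\]
in the sense of distributions. By elliptic regularity, $\phi$ is in $W^{1,2}_{loc}$ off $x_0$ and smooth on $\{\psi\ne0\}\setminus\{x_0\}$. By \eqref{EM}, $T(\psi,\phi)=0$ on the latter set. Proposition~\ref{jacobi} gives $\phi\in\fk\psi$, and therefore $w=0$. So the range contains $(\fk\psi)^\perp\times\V$. Schauder regularity yields the claim.

Surjectivity is an open condition and $\cS_n(g)\times M$ is compact. Hence there are $h^1,\dots,h^\nu$ such that \eqref{onto} remains onto, for all $(\psi,x_0)$, when $h$ is restricted to their span. We put $g_t=g+\sum_it_ih^i$ for small $t\in\R^\nu$.

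\smallskip
{\sc Step 2:} \emph{Counting dimensions.} Fix $\psi_0\in\cS_n(g)$ and write $\Pi=\Pi_{\psi_0}$. Note that $\psi_0\in\Pi\mathcal X$. Every $\psi$ near the orbit $K\psi_0$ is $K$-equivalent to an element of $\Pi\mathcal X$ near $\psi_0$, namely to the point of $K\psi$ which is $L^2$-closest to $\psi_0$. Consider
\[
  \widehat F(t,\psi)=\Pi F(g_t,\psi)\in\Pi\mathcal Y,\qquad\psi\in\Pi\mathcal X .
\]
Its derivative in $\psi$ is Fredholm of index zero, and $\widehat F$ is a submersion at $(0,\psi_0)$ by Step~1. Near this point $\widehat F^{-1}(0)$ is a $C^1$ manifold of dimension $\nu$. By Sard's theorem, almost every $t$ is a regular value of its projection to $\R^\nu$. For such $t$, the linearization at any nearby solution is injective on $\Pi\mathcal X$, a subspace of codimension $\dim\fk$. So these solutions are nondegenerate.

Now let $x_0$ be a zero of $\psi_0$. The elements of $\fk\psi_0$ vanish at $x_0$ and lie in $\ker L_{\psi_0}$, so \eqref{onto} is still onto for $\chi\in\Pi\mathcal X$. In a local trivialization, the $C^1$ map
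\[
  (t,\psi,x)\longmapsto\big(\widehat F(t,\psi),\psi(x)\big)
\]
is thus a submersion at $(0,\psi_0,x_0)$. Near this point its zero set is a $C^1$ manifold of dimension $\nu+m-\dim_\R\V$, which is less than $\nu$ by \eqref{rank}. Its projection to $\R^\nu$ is a null set. Finitely many neighbourhoods of such points $x_0$ cover the zero set of $\psi_0$, and hence that of every nearby $\psi$.

So $\psi_0$ has a neighbourhood in which, for almost all small $t$, every solution for $g_t$ is nowhere zero and nondegenerate. Finitely many of these neighbourhoods cover $\cS_n(g)$. By \eqref{proper} they also cover $\cS_n(g_t)$ for small $t$. Hence $g_t\in\cR_n$ for almost all small $t$. \qed

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

Everything proved so far also holds for $-D$, which is the Dirac operator of the opposite Clifford multiplication.

Lemma~\ref{compact}~b) shows that $\cG^\pm$ is $C^1$-open, because the convergence there is uniform. The set $\{\lmin^\pm<\la_S\}$ is open, and $\cG^\pm$ is $C^\infty$-dense in it by (R4) and Theorem~\ref{thm1}. This proves Theorem~\ref{thm2}~a). Parts b) and c) now follow from Propositions~\ref{helix} and \ref{mass}. For c) we use that the spectrum is symmetric when $m=4$, so that $\lmin^+=\lmin^-$.

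We turn to Theorem~\ref{thm3}. Let $g\in\cG^+$, let $\psi$ be a least energy solution, and let $h$ be a smooth symmetric tensor. Let $\tilde g_t$ be the metric conformal to $g+th$ which has the volume form of $g$. The function $t\mapsto\log J_{\tilde g_t}(\psi)$ touches $t\mapsto\log\lmin^+(g+th)$ from above at $t=0$. By \eqref{logJ} and \eqref{EM}, its slope there is
\[
  s_h(g,\psi)=-\frac1{4\lmin^+(g)^m}\int_M\langle h,T(\psi,\psi)\rangle .
\]
Let $\mathcal B_{h,n}$ be the set of $g\in\cG^+$ which have two least energy solutions whose slopes $s_h$ differ by at least $1/n$. By Lemma~\ref{compact} it is closed in $\cG^+$. If $g+t_0h\in\mathcal B_{h,n}$, then $t_0$ is a strict local maximum point of $\log\lmin^+(g+th)-ct$ for some rational $c$. There are only countably many such points $t_0$. Hence $\mathcal B_{h,n}$ is nowhere dense.

Let $h$ run through a countable dense set of tensors. For a regular $g\in\cG^+$ outside all the sets $\mathcal B_{h,n}$, all least energy solutions have the same tensor $T(\psi,\psi)$. By Proposition~\ref{pair} they have the same length, so they define the same metric. \qed

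\subsection{Proof of Theorem \ref{thm4}}

Let $\Sigma$ be the curve $y^2=x^5-1$, and let $\tau$ be the automorphism $(x,y)\mapsto(e^{2\pi i/5}x,y)$. It fixes the Weierstrass point $P$ at infinity. The form $dx/y$ has divisor $2P$, so the line bundle of $P$ is a $\tau$-invariant spin structure. Up to a factor it has a single holomorphic section $v$, and $v$ has a simple zero at $P$.

On $M=\Sigma\times S^1$ take a $\tau$-invariant product metric $g_0$ and the product spin structure which is periodic along $S^1$. Then $\ker D_{g_0}$ is the quaternionic line spanned by $v$. We lift $\tau$ to an $\HH$-linear action of order five on spinors. In a suitable coordinate $z$ at $P$, the pull-back $\tau^*$ multiplies $\sqrt{dz}$ by a primitive fifth root of unity $\zeta$, and $z$ by $\zeta^2$. As $v$ has leading term $z\sqrt{dz}$, we get $\tau^*v=\zeta^3v$. So $\tau^*$ has the eigenvalues $\zeta^{\pm3}$ on the kernel, and the eigenvalues $\zeta^{\pm1}$ on the fibres over $\{P\}\times S^1$.

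The tensor $h=T(v,v)$ is $\tau$-invariant, and it does not vanish. Indeed, the unit vector along $S^1$ acts on $v$ by $\pm i$, so the mixed components of $h$ form the $1$-form $\pm(i\nabla v,v)$. At $P$ its leading term is a nonzero multiple of $\operatorname{Im}(\bar z\,dz)$. Put $g_t=g_0-th$. By \eqref{EM}, the eigenvalue of $D_{g_t}$ which starts at $0$ has positive derivative. Thus $\lmin^+(g_t)\to0$ as $t\searrow0$. For small $t>0$ least energy solutions exist by (R2), and they tend to zero uniformly by Lemma~\ref{compact}~a).

Let $\Pi_0$ be the $L^2$ projection onto $\ker D_{g_0}$. For small $t$, two uniformly small solutions with the same projection coincide, since their difference $\chi$ satisfies
\[
  c\|\chi\|_{W^{1,2}}\le\|D_{g_0}\chi\|_2\le o(1)\|\chi\|_{W^{1,2}} .
\]
Let $\psi$ be a least energy solution for $g_t$. Comparing it with the zero solution shows that $\Pi_0\psi\ne0$. There is a unit quaternion $k$ with $\tau^*\Pi_0\psi=k\,\Pi_0\psi$. Taking the $L^2$ product with $\Pi_0\psi$ gives $\operatorname{Re}k=\operatorname{Re}\zeta^3$. The solutions $\tau^*\psi$ and $k\psi$ have the same projection, so $\tau^*\psi=k\psi$. At a point of $\{P\}\times S^1$ the scalar product with $\psi$ gives
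\[
  \operatorname{Re}(\zeta)\,|\psi|^2=\operatorname{Re}(\zeta^3)\,|\psi|^2 .
\]
Since $\operatorname{Re}\zeta\ne\operatorname{Re}\zeta^3$, the solution vanishes on this circle. By the discussion after (R4), no smooth metric attains $\lmin^+(g_t)$. \qed

\end{document}
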